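\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Res}{Res}

\title[Positivity in the genus expansion of Kerov polynomials]{Asymptotics of
characters of symmetric groups: positivity in the genus expansion of Kerov
polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
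Do\l\k{e}ga and \'Sniady showed that the part of Kerov character polynomials
of a given genus is described by universal symmetric functions. We prove that,
in every genus, these functions have positive coefficients in the monomial
basis. This establishes the positivity conjectures of Lassalle, including the
$Q$-positivity of Kerov polynomials. We also prove the $C$-positivity
conjecture of Goulden and Rattan, in every genus, for all sufficiently long
cycles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characters and the shape of a Young diagram}
\emph{In which variables is a character of the symmetric group a sum of
positive terms?} For a Young diagram $\lambda$ with $n$ boxes and $k\leq n$,
the \emph{normalized character} is
$$ \Sigma_k^\lambda=n(n-1)\cdots(n-k+1)\,
\frac{\chi^\lambda(k,1^{n-k})}{\chi^\lambda(1^n)}, $$
where $\chi^\lambda$ is the irreducible character of $\Sym(n)$; for $k>n$ it is
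zero. Biane \cite{Biane1998} found that its asymptotics is governed by the
\emph{free cumulants} of $\lambda$. They satisfy
$R_{k+1}^\lambda=\lim_{s\to\infty}s^{-k-1}\Sigma_k^{s\lambda}$, where
$s\lambda$ is the diagram dilated by the factor $s$.

\subsection{Kerov character polynomials}
By a theorem of Kerov and Biane \cite{Biane2003}, there is a polynomial $K_k$,
independent of $\lambda$, such that $\Sigma_k=K_k(R_2,R_3,\dots)$. For instance,
$K_5=R_6+15R_4+5R_2^2+8R_2$. Kerov conjectured that its coefficients are
nonnegative. F\'eray \cite{Feray2009} proved this, and Do\l\k{e}ga, F\'eray and
\'Sniady \cite{DFS2010} identified the objects which the coefficients count.

\subsection{Genus expansion}
Give $R_i$ the degree $i$ and let $K_{k,d}$ be the part of $K_k$ of degree $d$.
Only the parts $K_{k,k+1-2g}$ are nonzero; the integer $g\geq0$ is called the
\emph{genus}. In genus zero we have $K_{k,k+1}=R_{k+1}$.

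Two further families of variables are adapted to higher genus. Put
$\cR_i=(i-1)R_i$ and $\cR(t)=\sum_{i\geq2}\cR_it^i$, and define
$$ C(t)=\sum_{i\geq0}C_it^i=\frac1{1-\cR(t)},\qquad
Q(t)=\sum_{i\geq2}Q_it^i=\log C(t). $$
\'Sniady \cite{Sniady2006} and Goulden and Rattan \cite{GR2007} proved that
$K_{k,k-1}=\frac14\binom{k+1}3C_{k-1}$. Goulden and Rattan conjectured that
$K_k-R_{k+1}$ has nonnegative coefficients as a polynomial in $C_2,C_3,\dots$.
This \emph{$C$-positivity} implies the \emph{$Q$-positivity} conjectured by
Lassalle \cite[Conjecture 5]{Lassalle2008}, which in turn implies the theorem
of F\'eray.

\subsection{The main result: proof of the positivity conjectures of Lassalle}
For a partition $\mu$ we write $|\mu|$ for its size, $l(\mu)$ for its length and
$m_i(\mu)$ for the multiplicity of $i$. Partitions denoted by $\mu$ will have
all parts at least $2$. We set
$$ \cR_\mu=\prod_i\frac{\cR_i^{m_i(\mu)}}{m_i(\mu)!},\qquad
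\cQ_\mu=\prod_i\frac{Q_i^{m_i(\mu)}}{m_i(\mu)!}. $$
The monomial and power-sum symmetric functions are denoted by $m_\rho$ and
$p_i$.

Do\l\k{e}ga and \'Sniady \cite{DS2012} proved that for each $g\geq1$ there are
symmetric functions $f_g$ and $h_g$ of degree at most $4(g-1)$ such that, for
all $k$,
\begin{align}
\label{eq:f}
K_{k,k+1-2g}&=\binom{k+1}3\sum_{|\mu|=k+1-2g}
\big(l(\mu)+2g-2\big)!\ f_g(\mu)\,\cR_\mu\\
\label{eq:h}
&=\binom{k+1}3\sum_{|\mu|=k+1-2g}(2g-1)^{l(\mu)}\,h_g(\mu)\,\cQ_\mu.
\end{align}
This settled Conjectures 1 and 6 of Lassalle \cite{Lassalle2008}, but left open
his Conjectures 2 and 7, according to which $f_g$ and $h_g$ are positive in the
monomial basis. Lassalle proved them for $g=2$ and gave computer evidence for
$g=3,4$. We prove them in every genus.

\begin{theorem}
\label{theo:main}
For each $g\geq1$ there are unique symmetric functions $f_g$ and $h_g$ which
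satisfy \eqref{eq:f} and \eqref{eq:h}. We have $f_1=h_1=\frac14$, and for
$g\geq2$
$$ f_g=\sum_{1\leq|\rho|\leq4(g-1)}f_{g,\rho}\,m_\rho,\qquad
h_g=\sum_{1\leq|\rho|\leq4(g-1)}h_{g,\rho}\,m_\rho, $$
where all $f_{g,\rho}$ and $h_{g,\rho}$ are strictly positive rational numbers.
In particular, for every $k$, the polynomial $K_k-R_{k+1}$ has nonnegative
coefficients in the variables $Q_2,Q_3,\dots$.
\end{theorem}

The proof uses neither the theorem of \cite{DS2012} nor that of
\cite{Feray2009}, so it also gives new proofs of both.

\subsection{The conjecture of Goulden and Rattan}
To our knowledge, $C$-positivity has been established only for $g\leq2$
\cite{GR2007}, for the linear terms (where it follows from the theorem of
F\'eray), and for the coefficient of $C_2^2$ (Marciniak \cite{Marciniak2021}).
We show that in each genus it can fail for at most finitely many $k$.

\begin{theorem}
\label{theo:GR}
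For each $g\geq1$ there is $k_0(g)$ such that, for $k\geq k_0(g)$,
$$ K_{k,k+1-2g}=\sum_{\substack{|\mu|=k+1-2g\\ l(\mu)\leq2g-1}}
a_{k,\mu}\,C_{\mu_1}C_{\mu_2}\cdots C_{\mu_{l(\mu)}} $$
with strictly positive rational coefficients $a_{k,\mu}$.
\end{theorem}

We do not prove the full conjecture of Goulden and Rattan, and we give no
explicit bound for $k_0(g)$.

\subsection{General idea of the proof}
Our starting point is Biane's formula, which gives $K_k$ as the residue of a
product of $k$ shifts of one series. We view the logarithm of this product as
an average over the uniform law on $k$ points. In Section \ref{sec:WH} we
replace this law by an arbitrary one, described by its own free cumulants
$r_2,r_3,\dots$. Averaging then amounts to taking the constant term of a Laurent
series, and a Wiener--Hopf factorization shows that the answer is positive both
in the $r_j$ and in the derivatives of $Q(t)$.

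What remains is a statement in one variable about the free cumulants of the
uniform law. We formulate it in Section \ref{sec:positivity} and deduce Theorem
\ref{theo:main} from it. In Section \ref{sec:GR} we obtain Theorem
\ref{theo:GR} by passing to the continuous uniform law. The proofs of two
lemmas are postponed to Section \ref{sec:technical}.

\section{Biane's formula and Wiener--Hopf factorization}
\label{sec:WH}

\subsection{Biane's formula}
For a formal Laurent series in $1/z$ we write $\Res$ for the coefficient of
$z^{-1}$. The residue is invariant under shifts of $z$, and
$\Res F(z)=\Res F(z(w))z'(w)$ whenever $z(w)=w+O(1)$. Let $H(z)$ be the
compositional inverse of
$$ L(w)=w+\sum_{i\geq2}R_iw^{1-i}. $$

\begin{theorem}[Biane {\cite[Section 5]{Biane2003}}, see also
{\cite[Proposition 1.1]{Biane2006}}]
\label{theo:biane}
For every $k\geq1$,
$$ K_k=-\frac1k\Res H(z)H(z-1)\cdots H(z-k+1). $$
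\end{theorem}

In \cite{Biane2006} the formula of Goulden and Rattan is derived from this by
the substitution $z=L(w)$. We shall correct this substitution so that the
product becomes $w^k$.

\subsection{A centering problem}
Let $c=c_0,c_1,c_2,\dots$ be indeterminates, with $c$ invertible. Define
$q_1,q_2,\dots$ by
$$ c(v)=\sum_{j\geq0}c_j\frac{v^j}{j!}
=c\,\exp\Big(\sum_{j\geq1}q_j\frac{v^j}{j!}\Big). $$
Both $c_j$ and $q_j$ have \emph{weight} $j$. Let $\partial$ be the derivation
with $\partial c_j=c_{j+1}$, so that $\partial c=cq_1$ and
$\partial q_j=q_{j+1}$. Put
$$ \zeta(v)=\int_0^v\frac{dx}{c(x)} $$
and let $u(s)$ be the compositional inverse of $\zeta$. Since $u'=c(u)$, we have
\begin{equation}
\label{eq:u}
u^{(j)}(0)=(c\,\partial)^{j-1}c\qquad(j\geq1).
\end{equation}

By a \emph{law} we mean a linear functional $\E$ on polynomials in $\xi$ with
$\E1=1$ and $\E\xi=0$. Its moments are constants for $\partial$. Given a law,
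there is a unique power series $\delta=\sum_{n\geq2}\delta_n\tau^n$ such that
\begin{equation}
\label{eq:centering}
\E A=0,\qquad\text{where}\quad A=u(\tau\xi-\delta).
\end{equation}
Indeed, by \eqref{eq:u} we have $u(s)/c=s+O(s^2)$, and the coefficient of $s^j$
is a polynomial in $c_0,c_1,\dots$ of degree $j-1$ and weight $j-1$. So
\eqref{eq:centering} can be solved order by order. It follows that $\delta_n$
is a polynomial in $c_0,c_1,\dots$, homogeneous of degree $n-1$ and of weight
$n-1$. Likewise
$$ M_n=[\tau^{n-1}]\,\E(\xi A) $$
is homogeneous of degree $n-1$ and of weight $n-2$. The coefficients of
$\delta_n$ and $M_n$ are linear combinations of products of moments of total
order $n$.

\begin{lemma}
\label{lem:potential}
We have $n\delta_n=\partial M_n$.
\end{lemma}

\begin{proof}
A dot denotes $d/d\tau$. The derivation $\partial$ sends $\zeta(v)$ to
$1/c(v)-1/c$. Applying $\partial$ and $d/d\tau$ to $\zeta(A)=\tau\xi-\delta$, we
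get
$$ \frac{1+\partial A}{c(A)}=\frac1c-\partial\delta,\qquad
\frac{\dot A}{c(A)}=\xi-\dot\delta. $$
Hence $(\xi-\dot\delta)(1+\partial A)=(1/c-\partial\delta)\dot A$. Since
$\E\xi=\E\,\partial A=\E\dot A=0$, applying $\E$ gives
$\dot\delta=\partial\,\E(\xi A)$.
\end{proof}

Let $S(t)=\sinh(t/2)/(t/2)$ and define the law $\E_N$ by
$$ \E_Ne^{t\xi}=\frac{S(Nt)}{S(t)}. $$
Its moments are polynomials in $N$. For a positive integer $N$ it is the uniform
law on the points $-\frac{N-1}2,-\frac{N-3}2,\dots,\frac{N-1}2$.

Let $D=t\frac d{dt}$. For a polynomial $F$ in $c_0,c_1,\dots$, we denote by
$F(t)$ the result of the substitution $c_j=D^j\big(tC(t)\big)$. It turns
$\partial$ into $D$ and gives
\begin{equation}
\label{eq:substitution}
c=tC(t),\qquad q_1=1+DQ(t),\qquad q_j=D^jQ(t)\quad(j\geq2).
\end{equation}

\begin{proposition}
\label{prop:kerov}
For $k,g\geq1$, with $\delta_{2g}$ and $M_{2g}$ computed for the law $\E_k$,
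$$ K_{k,k+1-2g}=[t^k]\,\delta_{2g}(t)=\frac k{2g}\,[t^k]\,M_{2g}(t). $$
\end{proposition}

\begin{proof}
Put $t=1/w$. After the substitution, $c(v)=te^vC(te^v)$. Since $L'(w)=1/C(t)$,
we obtain $L(we^{-v})=L(w)-\zeta(v)$, that is,
$$ H\big(L(w)-s\big)=we^{-u(s)}. $$
Now $u^{(j)}(0)=O(t^j)$ and $\delta_n(t)=O(t^{n-1})$, so we may set $\tau=1$ and
$s=\xi-\delta$. For $z(w)=L(w)+\sum_n\delta_n(t)$ this gives
$$ \prod_\xi H\big(z(w)-\xi\big)=w^k\exp(-k\,\E_kA)=w^k, $$
where $\xi$ runs over the $k$ atoms of $\E_k$. By Theorem \ref{theo:biane} and
the invariance of the residue,
$$ K_k=-\frac1k\Res w^kz'(w)=[w^{-k}]\,z(w)=R_{k+1}+\sum_{n\geq2}[t^k]\,\delta_n(t). $$
As $\delta_n$ has degree $n-1$ in the $c_j$, the summand $[t^k]\delta_n(t)$ is
homogeneous of degree $k+1-n$ in the free cumulants. This proves the first
equality. The second follows from Lemma \ref{lem:potential}.
\end{proof}

\subsection{Free cumulants attached to a law}
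To a law we attach the series
$$ W(z)=\exp\E\log(z-\xi)=z\exp\Big(-\sum_{j\geq2}\frac{\E\xi^j}{jz^j}\Big) $$
and its compositional inverse
$$ \xi(w)=w+\sum_{j\geq2}r_jw^{1-j}. $$
In the terminology of Kerov \cite{Kerov1993}, the $r_j$ are the free cumulants
of the transition measure of a diagram whose Rayleigh measure is the given law.
We simply call them the free cumulants \emph{attached} to the law. The change of
variable $z=\xi(w)$ gives
\begin{equation}
\label{eq:lagrange}
r_n=-\frac1{n-1}\Res W(z)^{n-1},\qquad
\E\xi^j=\Res z^j\frac{W'(z)}{W(z)}=[w^0]\,\xi(w)^j.
\end{equation}
For a partition $\nu$ put $r_\nu=r_{\nu_1}r_{\nu_2}\cdots$. The main result of
this section is the following.

\begin{proposition}
\label{prop:positive}
For every law and every $n\geq2$,
$$ M_n=c^{n-1}\sum_\nu r_\nu\,\Phi_\nu(q_1,q_2,\dots), $$
where $\nu$ runs over the partitions of $n$ with parts at least $2$. Here
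$\Phi_\nu$ is a polynomial of weight $n-2$, independent of the law, with
nonnegative rational coefficients. Every monomial of weight $n-2$ occurs in
$\Phi_{(n)}$.
\end{proposition}

\subsection{Wiener--Hopf factorization}
We use the factorization familiar from the theory of random walks on a half-line
\cite{Spitzer1964}. Let $\B=\Q[c^{\pm1},q_1,q_2,\dots,r_2,\dots,r_n]$. For
$F\in\B[w^{\pm1}][[\tau]]$ write $F=F_++F_0+F_-$, according to the sign of the
exponent of $w$. We say that $F$ is \emph{nonnegative up to order $d$} if the
coefficients of $\tau^0,\dots,\tau^d$ are Laurent polynomials with nonnegative
coefficients.

\begin{lemma}
\label{lem:halfline}
Let $\eta\in w\B[w]$ have nonnegative coefficients, and let
$Y\in\tau w^{-1}\B[w^{-1}][[\tau]]$. There is a unique
$X\in\tau w\B[w][[\tau]]$ such that $\zeta(X+Y)_+=\tau\eta$. If $Y$ is
nonnegative up to order $d-1$, then $X$ is nonnegative up to order $d$.
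\end{lemma}

\begin{proof}
Keep $Y$ fixed and consider the equation $\zeta(X+Y)_+=s\tau\eta$ with a
parameter $s$. Since $\zeta(v)=v/c+O(v^2)$, it determines $X$ order by order in
$\tau$, with coefficients polynomial in $s$. For $s=0$ the solution is $X=0$.
Differentiating in $s$ gives
\begin{equation}
\label{eq:toeplitz}
\big(e^{-F}\,\partial_sX\big)_+=c\tau\eta,\qquad\text{where}\quad
F=\sum_{j\geq1}q_j\frac{(X+Y)^j}{j!}.
\end{equation}
As $F=O(\tau)$, this linear equation has at most one solution $\partial_sX$
involving only positive powers of $w$. We claim that the solution is
\begin{equation}
\label{eq:solution}
\partial_sX=c\tau\,e^{F_++F_0}\big(e^{F_-}\eta\big)_+.
\end{equation}
Indeed, the right-hand side involves only positive powers of $w$. Its product
with $e^{-F}$ is $c\tau e^{-F_-}(e^{F_-}\eta)_+$, which differs from $c\tau\eta$
only in nonpositive powers of $w$.

Let $1\leq j\leq d$, and suppose that $X$ is nonnegative up to order $j-1$, with
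$s$ counted among the variables. Then so are $F$, $F_\pm$ and $F_0$. By
\eqref{eq:solution}, $\partial_sX$ is nonnegative up to order $j$, and
integration from $s=0$ shows the same for $X$. We conclude by induction on $j$
and set $s=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
Only $r_2,\dots,r_n$ enter $M_n$. We regard them as indeterminates and set the
remaining $r_j$ to zero. By \eqref{eq:lagrange} we may replace $\xi$ by $\xi(w)$
and $\E$ by $[w^0]$. Then \eqref{eq:centering} says that $A=A_++A_-$ and
$$ \zeta(A_++A_-)_+=\tau w,\qquad
\zeta(A_++A_-)_-=\tau\sum_{j=2}^nr_jw^{1-j}. $$
Suppose that $A$ is nonnegative up to order $d-1$. Lemma \ref{lem:halfline},
applied to the first equation, shows that $A_+$ is nonnegative up to order $d$.
The same lemma with $w$ replaced by $1/w$, applied to the second equation, shows
this for $A_-$. Hence $A$ is nonnegative to all orders, and
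$M_n=[\tau^{n-1}w^0]\,\xi(w)A$ has nonnegative coefficients. Its shape follows
from the homogeneity properties noted above.

If all $r_j$ vanish, then $A=u(\tau w)$. So the term $r_nw^{1-n}$ of $\xi(w)$
contributes $u^{(n-1)}(0)/(n-1)!$ to $c^{n-1}\Phi_{(n)}$. By \eqref{eq:u} and
induction on $j$, the polynomial $u^{(j)}(0)/c^j$ contains every monomial in
$q_1,q_2,\dots$ of weight $j-1$.
\end{proof}

\section{Positivity of the symmetric functions}
\label{sec:positivity}

\subsection{The discrete uniform law}
Let $r_n(N)$ be the free cumulants attached to $\E_N$. The next lemma is proved
in Section \ref{sec:technical}.

\begin{lemma}
\label{lem:uniform}
For odd $n$ we have $r_n(N)=0$. For even $n$ we have
$r_n(N)=(N^2-1)\tilde r_n(N)$, where $\tilde r_2=\frac1{24}$ and, for $n\geq4$,
$$ \tilde r_n(n-1+x)=\sum_{j=1}^{n-2}\tilde r_{n,j}\,x^j $$
with strictly positive rational coefficients $\tilde r_{n,j}$.
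\end{lemma}

\subsection{From power series to symmetric functions}
Put $\tilde m_\rho=\big(\prod_im_i(\rho)!\big)m_\rho$. Identities closely
related to the following ones are used in \cite[Section 2]{DS2012}.

\begin{lemma}
\label{lem:conversion}
For an integer $a\geq1$ and a partition $\rho$ of length $l$,
\begin{align*}
C(t)^a\prod_{i=1}^lD^{\rho_i}Q(t)
&=\sum_\mu t^{|\mu|}\,a^{l(\mu)-l}\,\tilde m_\rho(\mu)\,\cQ_\mu,\\
C(t)^{a+l}\prod_{i=1}^lD^{\rho_i}\cR(t)
&=\sum_\mu t^{|\mu|}\,\frac{(l(\mu)+a-1)!}{(l+a-1)!}\,\tilde m_\rho(\mu)\,\cR_\mu.
\end{align*}
\end{lemma}

\begin{proof}
Since $C^a=e^{aQ}$, the first left-hand side equals
$$ \sum_{j\geq l}\frac{a^{j-l}}{(j-l)!}\sum_{i_1,\dots,i_j\geq2}
i_1^{\rho_1}\cdots i_l^{\rho_l}\;Q_{i_1}\cdots Q_{i_j}\,t^{i_1+\dots+i_j}. $$
Symmetrization replaces $i_1^{\rho_1}\cdots i_l^{\rho_l}$ by
$\frac{(j-l)!}{j!}\tilde m_\rho(i_1,\dots,i_j)$, which gives the first identity.
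The second is obtained in the same way from
$C^{a+l}=\sum_{j\geq l}\frac{(j+a-1)!}{(l+a-1)!\,(j-l)!}\cR^{j-l}$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Uniqueness holds because the $\cR_\mu$ are linearly independent, as are the
$\cQ_\mu$, and a symmetric function which vanishes at all nonempty $\mu$ is zero.

Below, $\nu$ runs over the partitions of $2g$ into even parts. By Lemma
\ref{lem:uniform}, $\tilde r_\nu(N)=r_\nu(N)/(N^2-1)$ is a polynomial of degree
$2g-2$. It is a product of factors $N^2-1$ and $\tilde r_j(N)$ with $j\leq2g$,
so $\tilde r_\nu(2g-1+x)$ has nonnegative coefficients in $x$. Propositions
\ref{prop:kerov} and \ref{prop:positive}, together with
\eqref{eq:substitution}, give
\begin{multline}
\label{eq:master}
K_{k,k+1-2g}=\frac3g\binom{k+1}3\sum_\nu\tilde r_\nu(k)\\
\times[t^{k+1-2g}]\;C^{2g-1}\,\Phi_\nu(1+DQ,D^2Q,D^3Q,\dots).
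\end{multline}
The series in the second line is a nonnegative combination of the products
$C^{2g-1}\prod_iD^{\rho_i}Q$ with $|\rho|\leq2g-2$. For $\nu=(2g)$ all these
products occur. Moreover, $Q=-\log(1-\cR)$ implies
$$ D^jQ=\sum_\Pi\big(|\Pi|-1\big)!\prod_{B\in\Pi}\big(C\cdot D^{|B|}\cR\big), $$
where $\Pi$ runs over the set partitions of $\{1,\dots,j\}$. Hence
$C^{2g-1}\prod_iD^{\rho_i}Q$ is a nonnegative combination of the products
$C^{2g-1+l(\rho')}\prod_iD^{\rho'_i}\cR$ with $|\rho'|=|\rho|$, and
$\rho'=\rho$ occurs. By Lemma \ref{lem:conversion}, the same series therefore
equals
$$ \sum_\mu t^{|\mu|}\big(l(\mu)+2g-2\big)!\,\varphi_\nu(\mu)\,\cR_\mu
=\sum_\mu t^{|\mu|}(2g-1)^{l(\mu)}\,\psi_\nu(\mu)\,\cQ_\mu, $$
where $\varphi_\nu$ and $\psi_\nu$ are nonnegative rational combinations of the
$m_\rho$ with $|\rho|\leq2g-2$. For $\nu=(2g)$ all these $m_\rho$ occur in both.

In \eqref{eq:f} and \eqref{eq:h} we have $k=p_1(\mu)+2g-1$. So these equations
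hold with
$$ f_g=\frac3g\sum_\nu\tilde r_\nu(p_1+2g-1)\,\varphi_\nu,\qquad
h_g=\frac3g\sum_\nu\tilde r_\nu(p_1+2g-1)\,\psi_\nu. $$
Every summand has degree at most $4(g-1)$ and nonnegative monomial coefficients.
For $g=1$ we have $M_2=2r_2c$, so $f_1=h_1=\frac14$.

Let $g\geq2$. By Lemma \ref{lem:uniform}, $\tilde r_{2g}(p_1+2g-1)$ contains
every monomial of degree between $1$ and $2g-2$. Thus the summand with
$\nu=(2g)$ contains every monomial of degree between $1$ and $4g-4$. Finally,
for $k=2g-1$ the left-hand side of \eqref{eq:f} is the constant term of $K_k$.
It vanishes, by Theorem \ref{theo:biane} with $H(z)=z$. So $f_g$ and $h_g$ have
no constant term.
\end{proof}

\begin{example}
For $g=2$ one finds $M_4=c^3\big(\frac23r_4(q_2+2q_1^2)+r_2^2q_2\big)$ and
$\tilde r_4=(N^2-9)/1920$. The proof above gives
$$ 8640\,h_2=k^2(k^2-9)+(8k^2-12)\,p_2,\qquad k=p_1+3, $$
in agreement with \cite[Theorem 2]{Lassalle2008}.
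\end{example}

\section{The Goulden--Rattan conjecture for long cycles}
\label{sec:GR}

\subsection{Polarization}
For a homogeneous polynomial $F$ of degree $d$ in $c_0,c_1,\dots$, define the
symmetric polynomial $F^\sharp(\alpha_1,\dots,\alpha_d)$ by linearity and
$$ (c_{j_1}\cdots c_{j_d})^\sharp=\frac1{d!}\sum_{\pi\in\Sym(d)}
\alpha_{\pi(1)}^{j_1}\cdots\alpha_{\pi(d)}^{j_d}. $$
Then
\begin{equation}
\label{eq:polarization}
F(t)=\sum_{i_1,\dots,i_d\geq0}F^\sharp(i_1+1,\dots,i_d+1)\,
C_{i_1}\cdots C_{i_d}\,t^{i_1+\dots+i_d+d}.
\end{equation}
We write $F\succeq0$ if $F^\sharp\geq0$ on $[0,\infty)^d$. We write $F\succ0$ if
in addition $F^\sharp$ vanishes there at most at the origin. The relation
$F\succeq0$ is preserved by products, and we extend it coefficientwise to power
series in $\tau$. Clearly $c_j\succeq0$. We shall also use
$$ \kappa_2=3cc_2-2c_1^2,\qquad \kappa_3=9c(cc_3-c_1c_2)+4c_1^3. $$
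We have $\kappa_2^\sharp=\frac32(\alpha_1^2+\alpha_2^2)-2\alpha_1\alpha_2$ and
$(cc_3-c_1c_2)^\sharp=\half(\alpha_1-\alpha_2)^2(\alpha_1+\alpha_2)$. It follows
that $\kappa_2\succ0$ and $\kappa_3\succ0$.

\subsection{The continuous uniform law}

\begin{proposition}
\label{prop:continuous}
For the uniform law on the interval $[-\half,\half]$ we have
$\delta_{2g}\succ0$ for all $g\geq1$.
\end{proposition}

For this law the centering problem reduces to differential equations for the
extreme values of $A$,
$$ b=u(\tau/2-\delta),\qquad -a=u(-\tau/2-\delta). $$
Put
\begin{gather*}
\ell=\frac{a+b}c,\qquad X=\frac{ab}{c(a+b)},\qquad \theta=\frac{b-a}{a+b},\\
\eta=\theta-\tfrac23c_1X,\qquad Z=1-\frac{\tau(1-\eta^2)}{4X}.
\end{gather*}
Both $a/c$ and $b/c$ are of the form $\frac\tau2(1+O(\tau))$. Hence these five
series have no constant term, and their coefficients are homogeneous polynomials
in the $c_j$. We have $b-a=c\ell\theta$ and $ab=c^2\ell X$. Therefore
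$\gamma_j=\big(b^{j+1}-(-a)^{j+1}\big)/(a+b)$ satisfies
\begin{equation}
\label{eq:gamma}
\gamma_{-1}=0,\quad\gamma_0=1,\qquad
\gamma_j=c\ell\theta\,\gamma_{j-1}+c^2\ell X\,\gamma_{j-2}\quad(j\geq1).
\end{equation}
Finally, set
\begin{gather*}
T_i=\sum_{j\geq i}\frac{c_j}{j!}\gamma_{j-i},\qquad U=c^3\ell\,T_4,\\
E=\frac{\kappa_3}{27}+\big(2\eta+\tfrac23c_1X\big)U+2c^4\ell X\,T_5,\qquad
\Omega=6XE-\kappa_2\eta.
\end{gather*}
The following identities are verified in Section \ref{sec:technical}.

\begin{lemma}
\label{lem:ode}
With a dot denoting $d/d\tau$, we have $\dot\delta=\theta/2$ and
\begin{align}
\label{eq:ode1}
\dot\ell&=1+c\ell X\,T_2,\\
\label{eq:ode2}
\dot X&=\tfrac14+\tfrac34\eta^2+\tfrac16\kappa_2X^2+X^3U,\\
\label{eq:ode3}
\tau\dot\eta+2\eta&=2Z\eta+\tau X^2E,\\
\label{eq:ode4}
\tau\dot Z+Z&=Z^2+\tfrac1{24}\tau^2\big(\kappa_2+6XU+6\eta X(E-\eta U)+\eta\Omega\big),\\
\label{eq:ode5}
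\tau\dot\Omega+2\Omega&=2Z\Omega
+6\tau\big(E\,(\tfrac34+\tfrac14\eta^2+X^3U)+X\dot E\big).
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:continuous}]
Suppose that the coefficients of $\tau^0,\dots,\tau^{j-1}$ in
$\ell,X,\eta,Z,\Omega$ are $\succeq0$; this holds for $j=1$. Then the same is
true of $\theta$, of the $\gamma_i$ by \eqref{eq:gamma}, and of $T_i$, $U$, $E$
and $E-\eta U$. Equations \eqref{eq:ode1}--\eqref{eq:ode5} express the
coefficients of $\tau^j$ in $\ell,X,\eta,Z,\Omega$ as polynomials with
nonnegative coefficients in these earlier ones, in the $c_i$ and in $\kappa_2$.
By induction, all the series mentioned are $\succeq0$.

Since $\dot\delta=\theta/2$, it remains to check that $[\tau^j]\theta\succ0$ for
odd $j$. We have $[\tau]\theta=c_1/6$. For $j\geq3$, the relation
$\theta\succeq\eta$ and \eqref{eq:ode3} give
$$ (j+2)\,[\tau^j]\theta\succeq[\tau^{j-1}]\,X^2E. $$
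For $j=3$ the right-hand side is $\kappa_3/432\succ0$. For odd $j\geq5$, use
$$ X^2E\succeq2c^4\ell X^3\,\frac{c_j}{j!}\,(c^2\ell X)^{(j-5)/2},\qquad
\ell\succeq\tau,\qquad X\succeq\frac\tau4. $$
Thus the right-hand side dominates a positive multiple of $c^{j-1}c_j\succ0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:GR}}

\begin{proof}[Proof of Theorem \ref{theo:GR}]
As $k\to\infty$, the moment $k^{-j}\E_k\xi^j$ tends to the $j$-th moment of the
uniform law on $[-\half,\half]$. Hence $k^{-2g}\delta_{2g}^\sharp$, computed for
$\E_k$, converges coefficientwise to the form $\delta_{2g}^\sharp$ of
Proposition \ref{prop:continuous}. All these forms are homogeneous of degree
$2g-1$, and the limit is strictly positive on the compact simplex
$\{\alpha_i\geq0,\ \sum\alpha_i=1\}$. So $\delta_{2g}\succ0$ for the law $\E_k$
once $k$ is large enough. The theorem now follows from Proposition
\ref{prop:kerov} and \eqref{eq:polarization}, since $C_0=1$ and $C_1=0$.
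\end{proof}

\section{Technical lemmas}
\label{sec:technical}

\subsection{Free cumulants attached to the discrete uniform law}
Here we prove Lemma \ref{lem:uniform}. The odd moments of $\E_N$ vanish, and
$\E_N\xi^j$ is an even polynomial in $N$ of degree at most $j$. By
\eqref{eq:lagrange}, $r_n=0$ for odd $n$. For even $n$, the polynomial $r_n(N)$
is even, has degree at most $n$, and vanishes at $N=1$, where $W(z)=z$. So
$\tilde r_n$ is an even polynomial of degree at most $n-2$. Direct computation
gives $\tilde r_2=\frac1{24}$ and $\tilde r_4(3+x)=x(x+6)/1920$.

From now on $n\geq6$ is even and $m=n-1$. We rescale $\tilde r_n$ to a polynomial
on $[0,1]$, bound its values from below and its coefficients from above, and
deduce that its Bernstein coefficients are positive.

\subsubsection{Rescaling}
Write $N=m/\eps$ and $y=1-\eps^2$. Let $\cL$ be the formal Laplace transform,
$\cL[t^j]=j!/z^{j+1}$. It satisfies $\cL[e^{at}F](z)=\cL[F](z-a)$. With $W$
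attached to $\E_N$, put
$$ f(z)=\big(\eps W(z/\eps)\big)^m
=z^m\exp\Big(-\cL\Big[\frac mt\Big(\frac{S(mt)}{S(\eps t)}-1\Big)\Big]\Big). $$
This is an odd Laurent series in $z$ whose coefficients are polynomials in $y$.
By \eqref{eq:lagrange},
\begin{equation}
\label{eq:Psi}
\Psi(\eps):=-\Res f=m\,\eps^n\,r_n(m/\eps).
\end{equation}
For $\eps=1$ the series $f$ is the polynomial
$P(z)=\prod_{i=0}^{m-1}\big(z-\frac{m-1}2+i\big)$. Hence $\Psi(1)=0$, and we can
write $\Psi=\sum_{i\geq1}\beta_iy^i$. Define the odd series
$$ \sigma(z)=\cL\Big[\frac1{t^2}\Big(\frac1{S(\eps t)}-\frac1{S(t)}\Big)\Big]
\qquad\text{and}\qquad \phi=e^{-\sigma}. $$
Since $mtS(mt)=e^{mt/2}-e^{-mt/2}$, we have
\begin{equation}
\label{eq:two-edges}
f(z)=P(z)\,\phi\big(z-\tfrac m2\big)\,\phi\big(-z-\tfrac m2\big).
\end{equation}

\subsubsection{Factorial series}
Let $(s)_p=s(s+1)\cdots(s+p-1)$. Every power series in $1/s$ can be written
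uniquely as a \emph{factorial series} $F=\sum_{p\geq0}F_p/(s)_p$. For real
$F_p$ put $\|F\|=\sum_p|F_p|/(\half)_p$. For $J\geq p$ we have the telescoping
identity
\begin{equation}
\label{eq:telescope}
\frac1{(s-a)(s)_p}=\sum_{j=p+1}^J\frac{(a+p)_{j-p-1}}{(s)_j}
+\frac{(a+p)_{J-p}}{(s-a)(s)_J}.
\end{equation}
Letting $J\to\infty$ gives the factorial series of the left-hand side. For
$-p\leq a\leq0$ this series is nonnegative, and setting $s=\half$ shows that its
norm is at most $1/\big((\half-a)(\half)_p\big)$. Apply this successively with
$a=0,-1,\dots,1-q$. We see that $1/\big((s)_p(s)_q\big)$ is a nonnegative
factorial series of norm at most $1/\big((\half)_p(\half)_q\big)$. Thus
nonnegative factorial series are closed under products, and the norm is
submultiplicative.

Throughout, $v=1-e^{-t}$. The Beta integral gives $\cL[v^{p-1}]=(p-1)!/(z)_p$
for $p\geq1$. We expand $\sigma$, $\phi$ and $\bar\phi=e^\sigma$ as factorial
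series in $s=z+\half$, with coefficients $\sigma_p,\phi_p,\bar\phi_p\in\Q[y]$.

\begin{lemma}
\label{lem:sigma}
The polynomials $\sigma_p(y)$ have nonnegative coefficients. For
$0\leq\eps\leq1$ we have $\|\sigma\|=\half(1-\eps)\log2$.
\end{lemma}

\begin{proof}
Put $\Lambda(t)=S(t)/S(\eps t)$. Since $tS(t)=ve^{t/2}$, we have
$$ \sum_{p\geq1}\sigma_p\frac{v^{p-1}}{(p-1)!}=\frac{\Lambda-1}{tv}. $$
The function $T=\Lambda'/\Lambda=\half\coth\frac t2-\frac\eps2\coth\frac{\eps t}2$
satisfies $T'=\frac y4-T\coth\frac t2+T^2$. Now $d/dt=(1-v)\,d/dv$ and
$\coth\frac t2=\frac2v-1$. So the coefficients of $T=\sum_{p\geq1}t_pv^p$ satisfy
$t_1=y/12$ and
$$ (p+2)t_p=p\,t_{p-1}+\sum_{i+j=p-1}t_it_j\qquad(p\geq2). $$
Hence $T$, $\Lambda=\exp\int_0^vT\,dv/(1-v)$ and $\Lambda'=T\Lambda$ have
nonnegative coefficients in $v$ and $y$. So does
$(\Lambda-1)/t=\int_0^1\Lambda'(xt)\,dx$, because replacing $t$ by $xt$ replaces
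$v$ by $1-(1-v)^x$, which has nonnegative coefficients. This proves the first
claim.

For $0\leq\eps\leq1$ the function $(\Lambda-1)/(tv)$ is holomorphic in $|v|<1$.
By monotone convergence,
$$ \|\sigma\|=\int_0^\infty e^{-t/2}\,\frac{\Lambda-1}{tv}\,dt
=\int_0^\infty\Big(\frac1{S(\eps t)}-\frac1{S(t)}\Big)\frac{dt}{t^2}. $$
It remains to use the classical integral
$\int_0^\infty\big(1-1/S(t)\big)t^{-2}dt=\half\log2$ and its rescaling by $\eps$.
\end{proof}

\subsubsection{Upper bound for the coefficients}
Put $\Gamma=(\half)_m$.

\begin{lemma}
\label{lem:upper}
We have $\sum_ii|\beta_i|\leq\Gamma/6$. Moreover, for $0\leq\eps\leq1$,
$$ \Res\frac{f(z)}{z-m/2}\geq\eps\,\Gamma. $$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sigma}, the coefficients of $\bar\phi_p(y)$ dominate the
absolute values of those of $\phi_p(y)$, and
$\|\bar\phi\|\leq2^{(1-\eps)/2}$. Observe that
\begin{equation}
\label{eq:pairing}
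\Res\frac{P(z)}{\big(z-\frac{m-1}2\big)_p\big(-z-\frac{m-1}2\big)_q}=
\begin{cases}(-1)^q&\text{if }p+q=n,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the fraction is a polynomial if $p+q\leq m$, and it is
$(-1)^qz^{m-p-q}(1+O(1/z))$ in any case. So \eqref{eq:two-edges} gives
$$ \Psi=-\sum_{p+q=n}(-1)^q\phi_p\phi_q. $$
By \eqref{eq:telescope} with $a=\half$,
\begin{equation}
\label{eq:one-over-z}
\frac1{z\,(z+\half)_p}=\sum_{j>p}\frac{(\half)_{j-1}}{(\half)_p}\,\frac1{(z+\half)_j}.
\end{equation}
At $y=1$ we have $\partial_y\bar\phi=\bar\phi/(24z)$ and
$\|\bar\phi\|\leq\sqrt2$. Hence
$\bar\phi_j'(1)\leq\frac{\sqrt2}{24}(\half)_{j-1}$ for $j\geq1$, while
$\bar\phi_0=1$. Using $(\half)_{m-q}(\half)_q\leq\Gamma$, we obtain
$$ \sum_ii|\beta_i|\leq2\sum_{q=0}^m\bar\phi_{n-q}'(1)\,\bar\phi_q(1)
\leq\frac{\sqrt2}{12}\,\Gamma\sum_q\frac{\bar\phi_q(1)}{(\half)_q}
\leq\frac\Gamma6. $$

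Similarly, \eqref{eq:two-edges}, \eqref{eq:pairing} and \eqref{eq:one-over-z}
give
$$ \Res\frac{f(z)}{z-m/2}=\sum_{p+q\leq m}(-1)^q\phi_p\phi_q\,
\frac{(\half)_{m-q}}{(\half)_p}. $$
The term with $p=q=0$ equals $\Gamma$. The absolute values of the other terms
add up to at most
$\Gamma(\|\bar\phi\|^2-1)\leq\Gamma(2^{1-\eps}-1)\leq\Gamma(1-\eps)$.
\end{proof}

\subsubsection{Lower bound for the values}
Define the Gregory coefficients $G_j$ by
$$ 1-\sum_{j\geq1}G_jv^j=\frac vt=\int_0^1(1-v)^x\,dx. $$
They are positive, $G_1=\half$, and $\sum_jG_j=1$. The product
$\prod_{i=2}^p(i-x)$ is convex on $[0,1]$. So Jensen's inequality for the density
$6x(1-x)$ gives, for $p\geq1$,
\begin{equation}
\label{eq:gregory}
(p-1)!\,G_{p+1}=\frac1{p(p+1)}\int_0^1x(1-x)\prod_{i=2}^p(i-x)\,dx
\geq\omega_p\,(\half)_{p-1},
\end{equation}
where $\omega_p=\frac{2p-1}{6p(p+1)}$. The sequence $\omega_p$ is nonincreasing.

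\begin{lemma}
\label{lem:lower}
For $0<\eps\leq1$ we have $-\Psi'(\eps)\geq2\,\omega_n\Gamma\,\eps^2$.
\end{lemma}

\begin{proof}
Put $a_i=\frac m2-(i+\half)\eps$. In this proof $s=(z-a_0)/\eps$, so that
$z-a_i=\eps(s+i)$. Let $\chi(z)=-(\partial_\eps\sigma)(z-\frac m2)$. From
$$ \frac{S'(t)}{tS(t)^2}=\frac{e^{-t/2}}v\Big(\frac1v-\frac12-\frac1t\Big)
=e^{-t/2}\sum_{p\geq1}G_{p+1}v^{p-1} $$
we get
\begin{equation}
\label{eq:chi}
\chi=\sum_{p\geq1}\frac{(p-1)!\,G_{p+1}}{(s)_p}.
\end{equation}
By \eqref{eq:two-edges}, $\partial_\eps f=f\cdot\big(\chi(z)+\chi(-z)\big)$.
Consider
$$ J_{l,l'}(\eps)=\Res\frac{f(z)}{\prod_{0\leq i<l}(z-a_i)\prod_{0\leq i<l'}(z+a_i)}. $$
We claim that $J_{l,l'}\geq0$ on $(0,1]$ whenever $l\geq\max(l',1)$. We use
downward induction on $l+l'$ and, for fixed $l+l'$, induction on $l-l'$. For
$l+l'>n$ the residue is $0$, and for $l+l'=n$ it is $1$. Let $l+l'\leq m$.

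If $l\geq l'+2$, then
$J_{l,l'}=J_{l-1,l'+1}+\big(m-(l+l')\eps\big)J_{l,l'+1}\geq0$.

If $l=l'+1$, then $J_{l,l'}=a_{l-1}J_{l,l}\geq0$, because $f$ is odd and
$2a_{l-1}=m-(l+l')\eps$.

Let $l=l'$, and put $F=f/\prod_{i<l}(z^2-a_i^2)$. Since $F$ is odd,
$\Res F(z)h(-z)=\Res F(z)h(z)$ for any $h$. Differentiating at fixed $z$, we
obtain
\begin{equation}
\label{eq:flow}
-J_{l,l}'(\eps)=2\Res F\cdot\Big(\frac1\eps\sum_{0\leq i<l}\frac{i+\half}{s+i}-\chi\Big).
\end{equation}
The series $\frac1{2s}-\chi$ is the Laplace transform, in the variable $s+1$, of
$$ \frac1{1-v}\Big(\frac12-\sum_{p\geq1}G_{p+1}v^{p-1}\Big). $$
This has nonnegative coefficients in $v$, as $\sum_{j\geq2}G_j=\half$. So
$\frac1{2s}-\chi$ is a nonnegative factorial series in $s+1$ without constant
term. Multiplying it by $1/(s+1)_{l-1}$ and then by $1/s$, we see that
$(\frac1{2s}-\chi)/(s)_l$ is a nonnegative combination of the $1/(s)_j$ with
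$j>l$. By \eqref{eq:telescope}, so is $1/\big((s+i)(s)_l\big)$ for $0\leq i<l$.
Since $\eps\leq1$, the right-hand side of \eqref{eq:flow} is therefore a
nonnegative combination of the $J_{j,l}$ with $j>l$, and so $J_{l,l}$ is
nonincreasing. For $\eps=1$ the series $F$ is a polynomial, because $2l\leq m$.
Thus $J_{l,l}(1)=0$, which proves the claim.

Now \eqref{eq:chi}, \eqref{eq:gregory} and the claim give
\begin{align*}
-\Psi'(\eps)=2\Res f\chi&=2\sum_{p=1}^n(p-1)!\,G_{p+1}\,\eps^pJ_{p,0}\\
&\geq2\omega_n\sum_{p=1}^n(\half)_{p-1}\,\eps^pJ_{p,0}
=2\omega_n\,\eps\,\Res\frac{f(z)}{z-m/2}.
\end{align*}
The last equality follows from $z-\frac m2=\eps(s-\half)$ and
\eqref{eq:telescope}. Lemma \ref{lem:upper} finishes the proof.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:uniform}}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
Put $d=n-2$. By \eqref{eq:Psi},
$$ \tilde\Psi(\eps):=m^3\eps^d\,\tilde r_n(m/\eps)=\frac{m^2}{m^2-1+y}\,\Psi(\eps) $$
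is an even polynomial of degree at most $d$. Write it in two ways:
$$ \tilde\Psi=\sum_{i=1}^{d/2}\tilde\beta_iy^i
=\sum_{j=0}^d\binom dj\,b_j\,(1-\eps)^j\eps^{d-j}. $$
Then $m^3\tilde r_n(m+x)=\sum_j\binom djb_j(x/m)^j$, and $b_0=\tilde\Psi(1)=0$.
We have to show that the Bernstein coefficients $b_1,\dots,b_d$ are positive.

Integrating Lemma \ref{lem:lower}, we get for $0\leq\eps\leq1$
\begin{equation}
\label{eq:values}
\tilde\Psi\geq\Psi\geq\tfrac23\omega_n\Gamma(1-\eps^3)
\geq2\omega_n\Gamma\,\eps(1-\eps).
\end{equation}
In particular $b_d=\tilde\Psi(0)>0$. The same lemma gives
$\tilde\beta_1\geq\beta_1=-\Psi'(1)/2\geq\omega_n\Gamma$. The coefficients of
$m^2/(m^2-1+y)$ are dominated by those of $m^2/(m^2-1-y)$. So Lemma
\ref{lem:upper} and $m\geq5$ yield
$$ \sum_ii|\tilde\beta_i|\leq\frac{m^2(m^2-1)}{(m^2-2)^2}\cdot\frac\Gamma6
\leq\frac{100}{529}\,\Gamma. $$

Let $\langle F\rangle$ denote any fixed one of the Bernstein coefficients of $F$
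in degree $d-2$. This functional is linear, and $\langle1\rangle=1$. It is
nonnegative on the products $\eps^a(1-\eps)^l(1+\eps)^l=\eps^ay^l$ of degree at
most $d-2$. For $2\leq i\leq d/2$ we have
$$ \langle y^{i-1}\rangle+\sum_{l=0}^{i-2}\langle\eps^2y^l\rangle=1. $$
The summands $\langle\eps^2y^l\rangle$ do not increase with $l$, since
$\eps^2y^l-\eps^2y^{l+1}=\eps^4y^l$. Hence both $\langle y^{i-1}\rangle$ and
$(i-1)\langle\eps^2y^{i-2}\rangle$ lie in $[0,1]$. From
$(y^i)''=4i(i-1)\eps^2y^{i-2}-2iy^{i-1}$ we conclude that
$|\langle(y^i)''\rangle|\leq4i$. As $y''=-2$,
$$ \langle\tilde\Psi''\rangle\leq4\sum_{i\geq1}i|\tilde\beta_i|-6\tilde\beta_1
\leq B:=\Big(\frac{400}{529}-6\omega_n\Big)\Gamma. $$

We finish with a standard comparison of a polynomial with its Bernstein
coefficients, cf.\ \cite{NPL1999}. The second differences of the sequence
$(b_l)$ are the numbers $\langle\tilde\Psi''\rangle/(d(d-1))$. So for fixed
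$0<j<d$ the sequence
$$ l\mapsto b_l-\frac{B\,(l-j)^2}{2d(d-1)} $$
is concave. Put $\eps=1-j/d$ and average this sequence over the binomial
distribution with parameters $d$ and $1-\eps$. Its mean is $j$ and its variance
is $d\eps(1-\eps)$. Jensen's inequality and \eqref{eq:values} give
$$ b_j\geq\tilde\Psi(\eps)-\frac{\eps(1-\eps)}{2(d-1)}\,B
\geq\frac{\eps(1-\eps)\,\Gamma}{2(d-1)}\Big((4n-6)\,\omega_n-\frac{400}{529}\Big). $$
The quantity $(4n-6)\omega_n=\frac{(2n-3)(2n-1)}{3n(n+1)}$ increases with $n$,
and for $n=6$ it equals $\frac{11}{14}>\frac{400}{529}$. Therefore $b_j>0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ode}}

\begin{proof}[Proof of Lemma \ref{lem:ode}]
The definition of $a,b$ and the condition $\E A=0$ give
$$ \int_{-a}^b\frac{dv}{c(v)}=\tau,\qquad\int_{-a}^b\frac{v\,dv}{c(v)}=0. $$
Differentiating, we find $\dot b=a\,c(b)/(a+b)$ and $\dot a=b\,c(-a)/(a+b)$. Then
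$\zeta(b)=\tau/2-\delta$ gives $\dot\delta=\half-\frac a{a+b}=\theta/2$.
Expanding $c(b)$ and $c(-a)$ in Taylor series, we obtain
\begin{align*}
c\,\dot\ell&=\frac{a\,c(b)+b\,c(-a)}{a+b}=c+ab\,T_2,\\
c\,\dot X&=\frac{a^3c(b)+b^3c(-a)}{(a+b)^3}
=c\,\frac{1+3\theta^2}4-cc_1X\theta+c^2X^2\Big(\frac{c_2}2+ab\,T_4\Big),\\
\dot\theta&=2\,\frac{a^2c(b)-b^2c(-a)}{(a+b)^3}
=\frac{2(c_1X-\theta)}\ell+2c^2X^2T_3.
\end{align*}
The first line is \eqref{eq:ode1}. The second is \eqref{eq:ode2}, because
$\frac34\theta^2-c_1X\theta=\frac34\eta^2-\frac13c_1^2X^2$.

Put $V=(1-\eta^2)/(4X)$, so that $Z=1-\tau V$. Using $1/\ell=(1-\theta^2)/(4X)$
and \eqref{eq:gamma}, we get
\begin{align*}
\frac{2(c_1X-\theta)}\ell&=-2V\eta+\frac{c_1}6+\frac{c_1\eta^2}2-\frac{2c_1^3X^2}{27},\\
2c^2X^2T_3&=X^2\Big(\frac{c^2c_3}3+2\theta U+2c^4\ell X\,T_5\Big).
\end{align*}
Add these two lines and subtract $\frac23c_1$ times \eqref{eq:ode2}. Since
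$9c^2c_3-3c_1\kappa_2-2c_1^3=\kappa_3$, the result is
$$ \dot\eta=-2V\eta+X^2E, $$
which is \eqref{eq:ode3}. Together with \eqref{eq:ode2} this gives
$$ \dot V=-\frac{\eta\dot\eta}{2X}-\frac{V\dot X}X
=-V^2-\frac{\eta XE}2-\frac{1-\eta^2}4\Big(\frac{\kappa_2}6+XU\Big), $$
which is \eqref{eq:ode4}. Finally,
$$ \tau\dot X+2X-2ZX=\tau(\dot X+2VX)
=\tau\big(\tfrac34+\tfrac14\eta^2+\tfrac16\kappa_2X^2+X^3U\big). $$
Multiply this by $6E$, add $6\tau X\dot E$, and subtract $\kappa_2$ times the
identity $\tau\dot\eta+2\eta-2Z\eta=\tau X^2E$. The terms $\tau\kappa_2X^2E$
cancel, and we obtain \eqref{eq:ode5}.
\end{proof}

\end{document}
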